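# Energy fluctuations beyond the ballistic scale in the Klein–Gordon theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time statistics of the energy exchanged between two half-spaces of a Klein–Gordon field at different temperatures, in any space dimension $d$. The transfer is defined by a two-time measurement of time-averaged half-space energies. We prove that its cumulant generating function has the form $tF(z)+\gamma(z)\log t+F_0(z)+o(1)$. The leading term is the known ballistic formula, here derived from the measurement with a controlled error. The coefficient $\gamma(z)$ is new. We obtain it in closed form and show that it is independent of the contact. It gives logarithmic corrections to the variance and higher cumulants, and an anomalous power of time in the probability of a large deviation. The results hold on every timelike ray.

## 1 Introduction

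A steady flow of energy between two baths is characterized by its fluctuations as well as by its mean. These can be studied microscopically in the partitioning approach, where two halves of an infinite system are prepared at different temperatures and then evolve together. Doyon, Lucas, Schalm and Bhaseen [1] applied this approach to the Klein–Gordon theory in $d$ dimensions. They constructed the steady state and found the part of each energy-transfer cumulant that is linear in time. Their derivation uses the extended fluctuation relation [2] and leaves the measurement unspecified. The result is a bosonic counterpart of the Levitov–Lesovik formula [3, 4].

Later work has widened the scope of this leading-order formula. It is a special case of ballistic fluctuation theory [5], and Perfetto and Gambassi [6] extended it to arbitrary space-time rays in the harmonic chain. These hydrodynamic calculations do not control the corrections. Hack and Verch [7] constructed the Klein–Gordon steady state for smooth contacts. Gawędzki and Kozlowski [8] treated a two-time measurement exactly, by a method specific to 1+1-dimensional conformal field theory.

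Corrections logarithmic in time are known for free fermions. They arise from sharp Fermi edges [9] and in the melting of a fully polarized domain wall [10, 11, 12]. Closest in form to our result are the Fredholm determinants for thermal correlation functions of free-fermion models. There a saddle point produces a power of $t$ whose exponent is a squared logarithm [13, 14]. Those determinants have integrable kernels and are analyzed by Riemann–Hilbert methods. The operator for energy transfer is instead a product of exponentials of two non-commuting unbounded operators, and we analyze it directly.

We find the following results.

- The measured transfer has a well-defined law in infinite volume, whose generating function is a Fredholm determinant.
- The formula of [1], and its extension to rays, is the exact leading term. For a wide enough contact this holds on any compact part of the domain of that formula.
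- The next term is proportional to $\log t$, although both baths are thermal and there is no Fermi edge. Its coefficient is fixed by the modes that travel with the measuring surface. The remainder converges.
- Large deviation probabilities carry the prefactor $t^{\gamma(z)-1/2}$ in place of the usual $t^{-1/2}$.

Section 2 defines the measurement and presents the main result and its consequences. Section 3 derives it. We discuss the logarithm in Section 4 and conclude in Section 5. The operator estimates are proved in Appendices A–D.

## 2 Exact long-time statistics of the energy transfer

### 2.1 The contact and the measurement

We take space to be $\mathbb R\times[0,L]^{d-1}$, with periodic or Dirichlet conditions in the transverse directions. Expanding in real transverse modes $j$ gives independent one-dimensional fields. Their masses $M_j$ are such that $M_j^2-m^2$ are the eigenvalues of minus the transverse Laplacian. We assume $M_0=\min_jM_j>0$. This covers $m>0$ in every dimension, and $m=0$ with Dirichlet walls for $d\ge2$. For each mode we write $E_p=\sqrt{p^2+M_j^2}$ and $v_p=p/E_p$. We take $\Delta\beta=\beta_R-\beta_L>0$.

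The energy of a sharply cut half-space has infinite variance even in the vacuum, so it must be smoothed before it is measured. The smoothing matters, because ultraviolet effects can produce heavy tails [15]. We average over a window of time.

By a *contact* we mean a Schwartz function $g\ge0$ with $\int g=1$ whose Fourier transform is supported in $(-2M_0,2M_0)$. An example is $g=|f|^2$, with $\hat f$ a narrow smooth bump. Wider contacts are given by $g_\ell(u)=g(u/\ell)/\ell$ with $\ell\ge1$. We set

$$
H_R=\int du\,g(u)\int_{x^1>0}d^dx\,T^{00}(x,u),\qquad H_L=H-H_R,\qquad G=\beta_LH_L+\beta_RH_R. \tag{1}
$$

The initial state is $\rho_0\propto e^{-G}$. We show in Section 3.1 that it relaxes to the steady state of [1].

Fix $|\xi|<1$, and let $G(t)$ be $G$ translated by a time $t$ and a distance $\xi t$ along $x^1$. Since $H$ is conserved, $G(t)-G$ is $\Delta\beta$ times the energy that has crossed the surface $x^1=\xi t$ from left to right. The case studied in [1] is $\xi=0$.

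Following [8], we measure $G$ and then $G(t)$, and let $q$ be the difference of the outcomes divided by $\Delta\beta$. In infinite volume, the law of $q$ is defined by restricting both observables to finitely many modes and then removing this cutoff (Appendix C). Our object of study is

$$
\chi_t(z)=\langle e^{zq}\rangle .
$$

### 2.2 The generating function: main result

The range of $z$ that we control depends on the contact. The function $g$ is entire, so for $\zeta\in\mathbb C$ and $s\in\mathbb R$ we may define

$$
\nu(\zeta)=\min_{i=L,R}\beta_i\,\mathrm{Re}\,\zeta,\qquad
\epsilon(s)=\frac{\Delta\beta}{2}\sup_{|\sigma|\le|s|}\|g(\cdot+i\sigma)-g\|_{L^1},
$$

$$
\mu(\zeta,s)=\nu(\zeta)+s-|\zeta|\,\epsilon(s). \tag{2}
$$

Put $\alpha=z/\Delta\beta$. We call $z$ *good* if $\mu(1+\alpha,s)>0$ and $\mu(-\alpha,-s)>0$ for some $s$. Let $\Omega$ be the set of good points whose real part lies in the largest real interval of good points containing $0$. This set is open and connected, and it has two further properties.

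1. For every contact, $\Omega$ contains the segment $[-\Delta\beta,0]$. One takes $s=0$ in its interior, and a small $s$ of suitable sign at either end.
2. $\Omega$ lies in the strip $-\beta_R<\mathrm{Re}\,z<\beta_L$. For the contact $g_\ell$, it contains any given compact subset of this strip once $\ell$ is large enough. Indeed,
$$
\nu(1+\alpha)+\nu(-\alpha)=\min(\beta_L,\ \beta_L-\mathrm{Re}\,z,\ \beta_R+\mathrm{Re}\,z),
$$
while $\epsilon(s)$ is replaced by $\epsilon(s/\ell)\to0$.

The energy carried by one mode from the left or the right bath has cumulant generating function

$$
\Lambda_L(z,E)=\log\frac{1-e^{-\beta_LE}}{1-e^{-(\beta_L-z)E}},\qquad
\Lambda_R(z,E)=\log\frac{1-e^{-\beta_RE}}{1-e^{-(\beta_R+z)E}} .
$$

**Theorem.** *For every contact, $t\ge1$ and $z\in\Omega$, the generating function is finite and non-zero. As $t\to\infty$, locally uniformly in $\Omega$,*

$$
\log\chi_t(z)=tF(z)+\gamma(z)\log t+F_0(z)+o(1), \tag{3}
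$$

*where $F_0$ is analytic and*

$$
F(z)=\sum_j\int\frac{dp}{2\pi}\,|v_p-\xi|\,\Big[\Theta(v_p-\xi)\Lambda_L(z,E_p)+\Theta(\xi-v_p)\Lambda_R(z,E_p)\Big], \tag{4}
$$

$$
\gamma(z)=-\frac1{8\pi^2}\sum_j\Big[\Lambda_L(z,E_j^*)+\Lambda_R(z,E_j^*)\Big]^2,\qquad E_j^*=\frac{M_j}{\sqrt{1-\xi^2}} . \tag{5}
$$

*Moreover, on each compact subset of $\Omega$, for the contact $g_\ell$ and all $\ell,t\ge1$,*

$$
|\log\chi_t-tF-\gamma\log t|\le C\ell^2\sum_je^{-cM_j}. \tag{6}
$$

*The constants $C,c>0$ depend on the masses only through a lower bound for $M_0$.*

Neither $F$ nor $\gamma$ depends on the contact. Per unit area, the limit $L\to\infty$ replaces $\sum_j$ by $\int d^{d-1}\tilde p/(2\pi)^{d-1}$, with $M_j^2=\tilde p^2+m^2$. At $\xi=0$, equation (4) then becomes the formula of [1].

For $m>0$ and a fixed contact with frequencies in $(-2m,2m)$, the bound (6) is $O(L^{d-1})$. The limits $t\to\infty$ and $L\to\infty$ may then be taken in any order. For $m=0$ we take $t\to\infty$ first.

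### 2.3 Cumulants and large deviations

Since $0\in\Omega$, we may differentiate (3) at the origin. The $n$-th cumulant of $q$ is

$$
F^{(n)}(0)\,t-\frac{\log t}{8\pi^2}\sum_j\sum_{k=1}^{n-1}\binom nk\kappa_{k}(E_j^*)\,\kappa_{n-k}(E_j^*)+F_0^{(n)}(0)+o(1), \tag{7}
$$

where

$$
\kappa_k(E)=E^k\sum_{l\ge1}l^{k-1}\big(e^{-l\beta_LE}+(-1)^ke^{-l\beta_RE}\big).
$$

For example, with $d=1$ and $\xi=0$,

$$
\mathrm{Var}\,q=F''(0)\,t-\frac{m^2}{4\pi^2}\left(\frac1{e^{\beta_Lm}-1}-\frac1{e^{\beta_Rm}-1}\right)^2\log t+\text{const}+o(1). \tag{8}
$$

The mean has no logarithm. The extended fluctuation relation, which expresses all cumulants through derivatives of the mean, therefore does not persist at order $\log t$.

Let $I$ be the Legendre transform of $F$ on $(-\beta_R,\beta_L)$.

**Corollary.**

*(a) Fix the contact and a real $z>0$ in $\Omega$, and put $J=F'(z)$. For large $t$,*

$$
\mathrm{Prob}(q\ge Jt)\asymp t^{\gamma(z)-1/2}\,e^{-tI(J)}, \tag{9}
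$$

*where $\asymp$ means that the ratio is bounded above and below by positive constants. For $z<0$ the same holds for $\mathrm{Prob}(q\le Jt)$.*

*(b) If the contact is $g_{\ell(t)}$, with $\ell(t)\to\infty$ and $\ell(t)^2/t\to0$, then $q/t$ satisfies a large deviation principle on all of $\mathbb R$ with rate function $I$.*

*Proof.* For (a), tilt the law by $e^{zq}/\chi_t(z)$. By (3), the tilted cumulant generating function is analytic and $O(t)$ in a fixed disc. The tilted mean is $Jt+O(\log t)$ and the variance is $F''(z)t+O(\log t)$, with $F''(z)>0$.

Esseen's smoothing inequality [16] then shows that the tilted distribution function is within $O(t^{-1/2})$ of a Gaussian one. Hence, for a large fixed $b$, every interval of length $b$ has probability $O(t^{-1/2})$, and $[Jt,Jt+b]$ has probability at least $ct^{-1/2}$. It follows that

$$
\mathrm{Prob}(q\ge Jt)=\chi_t(z)\,e^{-zJt}\,\big\langle e^{-z(q-Jt)}\mathbf 1_{q\ge Jt}\big\rangle_{\rm tilted}\asymp\chi_t(z)\,e^{-zJt}\,t^{-1/2}.
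$$

This is (9). The case $z<0$ is identical.

For (b), property 2 and (6) give $t^{-1}\log\chi_t\to F$ on $(-\beta_R,\beta_L)$. The function $F$ is smooth and diverges at both ends, so by convexity the limit is $+\infty$ elsewhere. The Gärtner–Ellis theorem [17] applies. ∎

## 3 Exact time evolution and the long-time limit

We fix one transverse mode, of mass $M\ge M_0$, and sum over modes at the end. Constants are uniform in $M$, in $t\ge1$, and in $z$ on compact subsets of $\Omega$.

### 3.1 One-particle representation

The one-particle space is $L^2(\mathbb R,dp)$. Let $P_R=P=\Theta(i\partial_p)$ be the projection on positive positions, and let $P_L=1-P$.

The pair creation and annihilation terms in $T^{00}$ have frequency at least $2M_0$ in modulus, so the average in (1) removes them exactly. What remains of $H_i$ is the second quantization of

$$
h_i=\int du\,g(u)\,e^{iuE}h_i^0e^{-iuE},\qquad h_i^0=\sum_{k=1}^3c_kP_ic_k,\qquad (c_1,c_2,c_3)=\frac{(E,p,M)}{\sqrt{2E}}. \tag{10}
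$$

Here $h_i^0\ge0$ and $h_L^0+h_R^0=E$. Thus $A=\beta_Lh_L+\beta_Rh_R$ is a self-adjoint operator, defined by a form lying between $\beta_LE$ and $\beta_RE$. The observables $G$ and $G(t)$ are the second quantizations of $A$ and of

$$
A_t=UAU^*,\qquad U=e^{it(E-\xi p)}.
$$

**Lemma 1** (Appendix B). *If $\mu(\zeta,s)>0$, then $Y(\zeta,s)=e^{-\zeta A}e^{-sE}$ extends from vectors of bounded energy to a bounded operator. It is analytic in $\zeta$, satisfies $\|Y\|\le e^{-\mu M}$, and has the form*

$$
Y(\zeta,s)=\sum_ie^{-(\zeta\beta_i+s)E}P_i+K,\qquad \|K\|_{\rm tr}\le Ce^{-cM}. \tag{11}
$$

*For the contact $g_\ell$, the last bound acquires a factor $\ell^2$.*

This identifies the steady state. Take $\zeta=1$ and $s=0$. As $t\to\infty$, we have $e^{-itE}Pe^{itE}\to\Theta(-p)$ and $e^{-itE}Ke^{itE}\to0$ strongly. Hence the evolved occupation operator $e^{-itE}(e^A-1)^{-1}e^{itE}$ converges to the Bose function at $\beta_L$ for $p>0$ and at $\beta_R$ for $p<0$, as in [1].

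For $z\in\Omega$, choose $s$ as in Section 2.2 and set

$$
X_t=Y(1+\alpha,s)\;U\,Y(-\bar\alpha,-s)^*\,U^*. \tag{12}
$$

Between vectors of bounded energy, $X_t$ has the matrix elements of $e^{-(1+\alpha)A}e^{\alpha A_t}$. It is therefore independent of $s$, and $X_0=e^{-A}$. By Lemma 1, $\|X_t\|\le e^{-cM}<1$.

For a Schwartz function $f$, the operator

$$
f\,(UPU^*-P)=[fU,P]U^*-[f,P] \tag{13}
$$

is trace class by Appendix A. Together with (11), this shows that $X_t-X_0$ is trace class. It is analytic in $z$ and locally bounded in trace norm.

**Lemma 2** (Appendix C). *The law of $q$ exists, and for $z\in\Omega$*

$$
\log\chi_t(z)=-\log\det\big[(1-X_0)^{-1}(1-X_t)\big]=\int_0^1d\lambda\;\mathrm{tr}(R_t-R_0), \tag{14}
$$

*where $R_t=(1-\lambda X_t)^{-1}X_t$.*

### 3.2 Reduction to two projections

We first make the phase of $U$ exactly quadratic. Put

$$
p=M\sinh\!\big(\mathrm{artanh}\,\xi+2\,\mathrm{arsinh}(y/2)\big),\qquad \tau=Mt\sqrt{1-\xi^2}.
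$$

Then $t(E-\xi p)=\tau(1+y^2/2)$, so we may take $U=e^{i\tau y^2/2}$. The point $y=0$ has $v_p=\xi$ and $E=E^*=M/\sqrt{1-\xi^2}$. Also $E\ge cM(1+y^2)$, so decaying exponentials of $E$ are Schwartz functions of $y$ with seminorms $O(e^{-cM})$.

After the unitary change of variable, $P$ differs from $\Theta(i\partial_y)$ by the kernel

$$
\frac1{2\pi i}\left[\frac{\sqrt{p'(y)p'(y')}}{p(y)-p(y')}-\frac1{y-y'}\right].
$$

This kernel is independent of $M$. It is smooth with polynomially bounded derivatives, because $p'/M$ is bounded below and all its derivatives are polynomially bounded.

In (11), move the square root of each exponential to the right of $P_i$, at the cost of a trace-class commutator. The kernel above then stands between two Schwartz functions, which gives a trace-class operator. Hence (11) also holds with $P=\Theta(i\partial_y)$, and we use this $P$ from now on. We set

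$$
Q_j=UP_jU^*,\qquad Q=Q_R,\qquad S=(P-Q)^2 .
$$

The operator $S$ commutes with $P$ and $Q$, and $0\le S\le1$.

To keep track of errors, let $\mathfrak B$ consist of the uniformly bounded families $B_\tau$ such that $B_\tau$, $U^*B_\tau U$ and their adjoints converge strongly as $\tau\to\infty$. This is an algebra, closed under uniform limits. It contains bounded functions of $y$. It contains $P$ and $Q$, since $Q\to\Theta(y)$ and $U^*PU\to\Theta(-y)$ by non-stationary phase. It also contains $K$ and $UKU^*$ for compact $K$, since $U\to0$ weakly.

Let $\mathfrak N$ consist of the families

$$
K+UK'U^*+K''_\tau ,
$$

where $K$ and $K'$ are fixed trace-class operators, and $\|K''_\tau\|_{\rm tr}$ is bounded and tends to zero. Then $\mathfrak N$ is an ideal of $\mathfrak B$, and the trace of any of its elements converges. We write $\equiv$ for equality modulo $\mathfrak N$. We write $\doteq$ for equality of numbers up to a term that is bounded and converges as $\tau\to\infty$.

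**Lemma 3** (Appendix A). *For Schwartz $f$, we have $[f,P]\equiv0$ and $[f,Q]\equiv0$. If $f(0)=0$, then also $f\,[P,Q]\equiv0$.*

By (11) and (12),

$$
X_t\equiv\sum_{i,j}x_{ij}P_iQ_j,\qquad x_{ij}=a_ib_j,\qquad a_i=e^{-((1+\alpha)\beta_i+s)E},\qquad b_j=e^{(\alpha\beta_j+s)E}. \tag{15}
$$

Here $|a_i|,|b_j|\le e^{-cE}$, and

$$
x_{LL}=e^{-\beta_LE},\quad x_{RR}=e^{-\beta_RE},\quad x_{LR}=e^{-(\beta_L-z)E},\quad x_{RL}=e^{-(\beta_R+z)E}.
$$

If $P$ and $Q$ commuted, $R_t$ would reduce to

$$
R^{\rm cl}=\sum_{i,j}r_{ij}P_iQ_j,\qquad r_{ij}=\frac{x_{ij}}{1-\lambda x_{ij}} .
$$

We now compute the correction. A superscript $0$ means that all coefficient functions are replaced by their values at $y=0$. Thus $X^0=\sum x_{ij}^0P_iQ_j$, which has norm below one, and $R^0=(1-\lambda X^0)^{-1}X^0$. Let

$$
w(y)=e^{-y^2},\qquad Z=R^0-R^{{\rm cl},0}.
$$

Using $P_iQ_jP_kQ_l=\delta_{ik}\delta_{jl}P_iQ_j+P_i[Q_j,P_k]Q_l$, we find

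$$
(1-\lambda X_t)R^{\rm cl}-X_t\equiv N:=-\lambda\sum_{i,j,k,l}x_{ij}r_{kl}\,P_i[Q_j,P_k]Q_l . \tag{16}
$$

For constant coefficients this identity is exact, so $Z=-(1-\lambda X^0)^{-1}N^0$.

Every term of $N$ and of $Z$ contains the factor $[P,Q]$. By Lemma 3, a Schwartz coefficient $f$ multiplying such a term may be replaced by $f(0)w$. Therefore

$$
N\equiv wN^0,\qquad (1-\lambda X_t)\,wZ\equiv w(1-\lambda X^0)Z=-wN^0 .
$$

Adding the second relation to (16) and inverting $1-\lambda X_t$ gives

$$
R_t\equiv R^{\rm cl}+wZ .
$$

The same calculation with $Q=P$ shows that $R_0-\sum_ir_{ii}P_i$ is a fixed trace-class operator. Hence

$$
\mathrm{tr}(R_t-R_0)\doteq\mathrm{tr}\big[(r_{LR}-r_{LL})P_LQ_R\big]+\mathrm{tr}\big[(r_{RL}-r_{RR})P_RQ_L\big]+\mathrm{tr}(wZ). \tag{17}
$$

### 3.3 The linear and logarithmic terms

The traces in (17) follow from four formulas.

**Lemma 4** (Appendix D). *Let $f$ be Schwartz. Let $h$ and $\Phi$ be analytic near $[0,1]$, with $\Phi(0)=\Phi(1)=0$. Then*

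$$
\mathrm{tr}\,f(Q-P)=\frac\tau{2\pi}\int yf\,dy,\qquad
\mathrm{tr}\,fS\doteq\frac\tau{2\pi}\int|y|f\,dy,\qquad
\mathrm{tr}\,fh(S)[P,Q]\doteq0, \tag{18}
$$

$$
\mathrm{tr}\,w\Phi(S)\doteq\frac{\log\tau}{2\pi^2}\int_0^1\frac{\Phi(r)}{r(1-r)}\,dr . \tag{19}
$$

**The linear term.** We have

$$
2P_LQ_R=S+(Q-P)-[P,Q],\qquad 2P_RQ_L=S-(Q-P)-[P,Q].
$$

By (18), the first two traces in (17) give

$$
\frac\tau{2\pi}\int_0^\infty y\,(r_{LR}-r_{LL})\,dy+\frac\tau{2\pi}\int_{-\infty}^0|y|\,(r_{RL}-r_{RR})\,dy .
$$

Now $\tau y\,dy=t(v_p-\xi)\,dp$ and $\int_0^1r_{ij}\,d\lambda=-\log(1-x_{ij})$. Integration over $\lambda$ therefore yields $t$ times the summand of (4).

**The logarithmic term.** Here we use the algebra of two projections [18]. All coefficients in this paragraph are evaluated at $y=0$. Define

$$
X^\sharp=(b_RQ_L+b_LQ_R)(a_RP_L+a_LP_R).
$$

Direct multiplication gives

$$
X^\sharp X^0=x_{LL}x_{RR}=x_{LR}x_{RL},\qquad
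X^0+X^\sharp=(x_{LL}+x_{RR})(1-S)+(x_{LR}+x_{RL})S .
$$

Thus $(1-\lambda X^\sharp)(1-\lambda X^0)=W(S)$, where

$$
W(r)=(1-r)W_0+rW_1,
$$

$$
W_0=(1-\lambda x_{LL})(1-\lambda x_{RR}),\qquad W_1=(1-\lambda x_{LR})(1-\lambda x_{RL}).
$$

For $r\in[0,1]$, $W(r)$ is the determinant of $1-\lambda X^0$ when $P$ and $Q$ are rank-one projections in $\mathbb C^2$ with $S=r$. It is therefore bounded away from zero for $|\lambda|\le1$, and we define its logarithm by continuation from $\lambda=0$. It follows that

$$
R^0=W(S)^{-1}(X^0-\lambda x_{LL}x_{RR}).
$$

The reflection $y\to-y$ preserves $w$ and $S$, and sends $(P,Q)$ to $(1-P,1-Q)$. In $\mathrm{tr}(wZ)$ we may therefore replace $Z$ by its even part. Up to a multiple of $[P,Q]$, the even part of $P_iQ_j$ is $(1-S)/2$ if $i=j$, and $S/2$ otherwise. The even part of $Z$ is thus $\partial_\lambda\Phi_\lambda(S)+h(S)[P,Q]$, with $h$ analytic near $[0,1]$ and

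$$
\Phi_\lambda(r)=-\tfrac12\big[\log W(r)-(1-r)\log W_0-r\log W_1\big].
$$

By (18), the commutator term contributes only to the constant. For the other term we need

$$
\int_0^1\frac{\log(1-r+re^{\eta})-r\eta}{r(1-r)}\,dr=\frac{\eta^2}{2}. \tag{20}
$$

For small $\eta$ this holds because both sides vanish at $\eta=0$ and have derivative $\eta$. We apply it with $\eta=\log W_1-\log W_0$ and continue analytically to $\lambda=1$, where $\eta=-(\Lambda_L+\Lambda_R)(z,E^*)$. Equation (19) then gives

$$
\int_0^1d\lambda\;\mathrm{tr}(wZ)\doteq\mathrm{tr}\,w\Phi_1(S)\doteq-\frac{\log\tau}{8\pi^2}\big[\Lambda_L(z,E^*)+\Lambda_R(z,E^*)\big]^2 .
$$

Since $\log\tau-\log t$ is constant, this is $\log t$ times the summand of (5).

**Summation over modes.** The estimates in Lemmas 3 and 4 involve only finitely many Schwartz seminorms of $f$, and the suprema of $h$ and $\Phi$ near $[0,1]$. Each discarded term contains at least one factor $x_{ij}$, $a_i$, $b_j$ or $K$, of size $O(e^{-cM})$. Its other factors grow at most polynomially in $M$. The contact affects these bounds only through the remainders $K$ in (11), and does so linearly.

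The discarded terms are therefore $O(\ell^2e^{-cM})$, uniformly in $\lambda$ and $t$. This justifies the integration over $\lambda$ and the sum over modes by dominated convergence, and it proves (6). Vitali's theorem makes the convergence locally uniform in $z$ and the limit $F_0$ analytic. The theorem is proved. ∎

## 4 Discussion: origin of the logarithm

The calculation has a simple interpretation in phase space. The two measurements select the regions $x>0$ and $x+t(v_p-\xi)>0$. The area between their boundaries grows linearly in time and produces $tF$. The boundaries cross at $v_p=\xi$, and only at this crossing is the failure of $P$ and $Q$ to commute important. Near it the pair of projections is scale invariant, and each scale contributes equally. This yields the logarithm, and explains why its coefficient does not depend on the contact.

At $\xi=0$ the crossing lies at $p^1=0$, where the steady-state occupation jumps. This jump is responsible for the algebraic correlations found in [1]. The coefficient in (8) is proportional to its square.

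Formula (19) can be checked against a known result. For a fully polarized XX domain wall, the variance of the transferred number is $\frac12\mathrm{tr}\,S(1-S)$. Applying (19) at each of the two band edges gives $(2\pi^2)^{-1}\log t$ in total, in agreement with [10].

## 5 Conclusion

We have derived the long-time statistics of energy transfer in the Klein–Gordon theory from a two-time measurement, and determined every term in the cumulant generating function that grows with time. The ballistic formula is the first of two such terms. The second is the universal logarithm (5), which changes the power-law prefactor of large deviations.

The proof requires a contact slow enough not to create pairs, and so it excludes the massless field in $d=1$. For a fixed contact we make no claim outside $\Omega$. We have shown that the constant $F_0$ exists but have not evaluated it. It would be interesting to know what becomes of the logarithm when interactions broaden the trajectories of the particles.

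## Appendix A. Trace-class commutators

We use a standard representation of Hankel operators by non-analytic extensions; see [19] for background. The range of $1-P$ is the Hardy space of the upper half-plane.

Suppose $u$ has a bounded Lipschitz extension $\tilde u$ to that half-plane, which vanishes for $\mathrm{Im}\,\omega>1$, and suppose $\bar\partial\tilde u/\mathrm{Im}\,\omega$ is integrable. Then

$$
u(y)-\frac1\pi\int_{\mathrm{Im}\,\omega>0}\frac{\bar\partial\tilde u(\omega)}{y-\omega}\,d^2\omega
$$

is the boundary value of a bounded analytic function. It therefore does not contribute to $Pu(1-P)$. The operator $P(y-\omega)^{-1}(1-P)$ has rank one and norm $1/(2\,\mathrm{Im}\,\omega)$. Hence

$$
\|Pu(1-P)\|_{\rm tr}\le\frac1{2\pi}\int_{\mathrm{Im}\,\omega>0}\frac{|\bar\partial\tilde u|}{\mathrm{Im}\,\omega}\,d^2\omega . \tag{21}
$$

Let $\vartheta$ be smooth, equal to one near $0$ and zero beyond $1$. Extend $f$ by

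$$
\tilde f(x+iv)=\big(f(x)+ivf'(x)\big)\,\vartheta\big(v/\varrho(x)\big).
$$

With $\varrho=1$, applying (21) to $f$ and $\bar f$ gives

$$
\|[f,P]\|_{\rm tr}\le C\big(\|f\|_{L^1}+\|f'\|_{L^1}+\|f''\|_{L^1}\big). \tag{22}
$$

Since $[f,Q]=U[f,P]U^*$, this proves the first part of Lemma 3.

Now suppose $f(0)=0$, and put $f_+=f\,\Theta(y)$. Take $\varrho(x)=x/(1+x)$ for $x>0$, and set $\tilde f=0$ for $x\le0$. The integral in (21) is at most

$$
C\int_0^\infty\big(|f''|+|f'|+|f|/\varrho\big)\,dx<\infty .
$$

Thus $[f_+,P]$ is trace class, and $f_+$ commutes with $P$ and $Q$ modulo $\mathfrak N$.

Extend $f_+U$ by $\tilde f(\omega)e^{i\tau\omega^2/2}$. The exponential is analytic and has modulus $e^{-\tau xv}\le1$ on the support of $\tilde f$. By (21) and dominated convergence, $Pf_+U(1-P)$ is bounded in trace norm and tends to zero.

It follows that $f_+P(1-Q)\equiv0$. Taking the adjoint of the same statement for $\bar f$ gives $f_+(1-Q)P\equiv0$. Subtracting, $f_+[P,Q]\equiv0$. The reflection $y\to-y$ gives the same result for $f\,\Theta(-y)$, which completes Lemma 3.

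## Appendix B. Exponentials of the one-particle energy

We prove Lemma 1 using exponential weights, in the spirit of Combes and Thomas [20].

**The norm bound.** The kernel of $h_i$ contains the factor $\hat g(E_p-E_{p'})$, so $h_i$ changes the energy by a bounded amount. Moreover, $e^{\sigma E}h_ie^{-\sigma E}$ is given by (10) with $g(u)$ replaced by $g(u+i\sigma)$. We also have

$$
A=\tfrac12(\beta_L+\beta_R)E+\tfrac12\Delta\beta\,(h_R-h_L),\qquad -E\le h_R^0-h_L^0\le E .
$$

For $|\sigma|\le|s|$ and $\psi$ of bounded energy, these facts give

$$
\mathrm{Re}\,\big\langle\psi,\big(sE+\zeta e^{\sigma E}Ae^{-\sigma E}\big)\psi\big\rangle\ge\mu(\zeta,s)\,\langle\psi,E\psi\rangle . \tag{23}
$$

Divide the momentum axis into cells of length $1/n$. Let $\Pi_n$ project on functions that are constant on each cell and vanish for $|p|>n$. Let $E_n$ be the step function equal to the minimum of $E$ on each cell. It commutes with $\Pi_n$, and $|E-E_n|\le1/n$.

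Put $A_n=\Pi_nA\Pi_n$. On the range of $\Pi_n$, inequality (23) holds for $A_n$ and $E_n$, with $\mu$ replaced by $\mu-O(1/n)$. Differentiating the squared norm of

$$
e^{(1-u)sE_n}e^{-u\zeta A_n}\Pi_ne^{-sE_n}\psi
$$

with respect to $u\in[0,1]$ therefore gives

$$
\|Y_n(\zeta,s)\|\le e^{-(\mu-O(1/n))M},\qquad Y_n(\zeta,s):=e^{-\zeta A_n}\Pi_ne^{-sE_n}. \tag{24}
$$

The projections $\Pi_n$ tend strongly to the identity in the form norm of $A$. Hence $A_n^{-1}\Pi_n\to A^{-1}$ strongly, and $e^{-\zeta A_n}\Pi_n\to e^{-\zeta A}$ for $\mathrm{Re}\,\zeta>0$.

For fixed $s$, the set $\{\zeta:\mu(\zeta,s)>0\}$ is open and convex, and if non-empty it meets $\mathrm{Re}\,\zeta>0$. By (24) and Vitali's theorem, $Y_n$ converges strongly on all of it. For $\psi$ of bounded energy, Fatou's lemma applied to the spectral measures shows that $e^{-sE}\psi$ lies in the domain of $e^{-\zeta A}$. Analytic continuation identifies the limit with $Y(\zeta,s)$. This proves analyticity and the norm bound. The same argument applies to $A_t$.

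**The trace-class remainder.** Choose $\delta>0$ such that

$$
\nu(\zeta)+s\ge|\zeta|\,\epsilon(|s|+2\delta)+2\delta ,
$$

and put $\sigma_u=\delta+u(s-2\delta)$. Since $A-\beta_RE=-\Delta\beta\,h_L$, Duhamel's formula on vectors of bounded energy reads

$$
Y(\zeta,s)-e^{-(\zeta\beta_R+s)E}=\zeta\Delta\beta\int_0^1du\;Y(u\zeta,\sigma_u)\,\big(e^{\sigma_uE}h_Le^{-\sigma_uE}\big)\,f_u , \tag{25}
$$

where $f_u=\exp[(\sigma_u-s-(1-u)\zeta\beta_R)E]$.

Our choice of $\delta$ gives $|f_u|\le e^{-\delta E}$ and $\mu(u\zeta,\sigma_u-\delta/2)\ge\delta/2$. The second inequality shows that $Y(u\zeta,\sigma_u)E^{1/2}$ is uniformly bounded. This absorbs the left factor $c_k$ in (10).

Multiply (25) on the right by $P_R$. What remains is the integral, against $g(u'+i\sigma_u)\,du'$, of a bounded operator times

$$
P_L\,\big(c_ke^{-iu'E}f_u\big)\,P_R .
$$

By (22), this operator has trace norm at most $C(1+|u'|)^2e^{-cM}$. The integral over $u'$ converges, and it is $O(\ell^2)$ for $g_\ell$. Thus $(Y-e^{-(\zeta\beta_R+s)E})P_R$ obeys the bound in (11). Exchanging $L$ and $R$ and adding the two results proves Lemma 1.

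## Appendix C. Removal of the mode cutoff

Restrict the two observables to the Fock space over the range of $\Pi_n$. Their one-particle operators are $A_n$ and $A_{t,n}=\Pi_nA_t\Pi_n$. The initial state commutes with the first observable.

The trace of the multiplicative second quantization of a matrix $X$ with $\|X\|<1$ is $\det(1-X)^{-1}$ [21]. For small real $z$ and large $n$, the generating function of the two-time measurement is therefore

$$
\chi_{t,n}(z)=\frac{\det(1-X_{0,n})}{\det(1-X_{t,n})},\qquad X_{t,n}=e^{-(1+\alpha)A_n}e^{\alpha A_{t,n}} ,
$$

where $\|X_{t,n}\|<1$ follows from (24).

Fix $\delta>0$ with $2\delta+\epsilon(2\delta)<\beta_L$, and let $Y_{t,n}$ be $Y_n$ with $A_t$ in place of $A$. Duhamel's formula gives

$$
X_{t,n}-X_{0,n}=\alpha\int_0^1du\;Y_n(1+u\alpha,-2\delta)\,\Big[e^{-2\delta E_n}(A_t-A)e^{\delta E_n}\Big]\,Y_{t,n}(-u\alpha,\delta)^* .
$$

For small $\alpha$, both $Y_n$ and $Y_{t,n}$ here are uniformly bounded and converge strongly, by Appendix B.

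The bracket converges in trace norm, because $e^{-2\delta E}(A_t-A)e^{\delta E}$ is trace class. Indeed, shifting the argument of $g$ in (10) lets us replace these weights by $e^{-\delta E/2}$ on each side, and (13) then applies.

Hence $X_{t,n}-X_{0,n}\to X_t-X_0$ in trace norm. Since also $(1-X_{0,n})^{-1}\to(1-X_0)^{-1}$ strongly, $\chi_{t,n}(z)$ converges to the inverse determinant in (14).

Convergence of moment generating functions near zero implies convergence of the laws. A moment generating function that continues analytically along a real interval containing zero is finite on that interval [22]. So (14) holds throughout $\Omega$. Its integral form follows by differentiating the logarithm of the determinant with respect to $\lambda$.

Finally, the transverse modes are independent, and Section 3 shows that the sum of their logarithmic generating functions converges locally uniformly. The same two facts then define the law of the total transfer and identify its generating function.

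## Appendix D. Traces of two projections

**Proof of (18).** The operator $Q-P$ has the smooth kernel

$$
\frac{e^{i\tau(y^2-y'^2)/2}-1}{2\pi i\,(y-y')},
$$

whose diagonal is $\tau y/2\pi$. By (13), $f(Q-P)$ is trace class, and the first formula follows.

Squaring the kernel gives

$$
\mathrm{tr}\,fS=\frac1{2\pi^2}\int dy\,f(y)\int\frac{du}{u^2}\,\big[1-\cos\tau(uy+u^2/2)\big].
$$

Replacing the cosine by $\cos\tau uy$ yields $(\tau/2\pi)\int|y|f\,dy$. For real $f$, the difference is

$$
\frac1{2\pi^2}\,\mathrm{Re}\int dk\;\frac{\tau\,\big(1-e^{ik^2/2\tau}\big)}{k^2}\int dy\,e^{iky}f(y).
$$

The first factor in the integrand is bounded by $1/2$ and tends to $-i/2$. The difference is therefore bounded and convergent. Complex $f$ follows by linearity.

For the third formula, put $B=h(S)(Q-P)$. Then $h(S)[P,Q]=[P,B]$, and $fB$ is trace class. Cyclicity gives $\mathrm{tr}\,f[P,B]=\mathrm{tr}\,[f,P]B$, which is the trace of an element of $\mathfrak N$.

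**Proof of (19).** This formula is of Landau–Widom type [23], and we derive it directly. The operators

$$
x=\tau^{-1/2}\,i\partial_y,\qquad k=\tau^{-1/2}(i\partial_y+\tau y)
$$

are canonically conjugate. In the representation where $k=-i\partial_x$, we have $P=\Theta(x)$, $Q=\Theta(k)$ and $w=e^{-(k-x)^2/\tau}$. The kernel of $w$ is

$$
w(x,x')=\sqrt{\frac\tau{4\pi}}\;e^{-\tau(x-x')^2/4+i(x^2-x'^2)/2}.
$$

Let $D=(xk+kx)/2$, so that $e^{iuD}\psi(x)=e^{u/2}\psi(e^ux)$. On the half-line, $D$ has generalized eigenfunctions $x^{-1/2+i\eta}$ with eigenvalue $\eta$. The integral

$$
\mathrm{p.v.}\!\int_0^\infty\frac{u^{-1/2+i\eta}}{1-u}\,du=-i\pi\tanh\pi\eta
$$

shows that $PQP=(1+\tanh\pi D)/2$ on the range of $P$. Using parity for the other half-line, we obtain

$$
S=(1+e^{2\pi D})^{-1}.
$$

The function $\Phi\big((1+e^{2\pi\eta})^{-1}\big)$ is analytic in a strip and decays exponentially. Therefore $\Phi(S)=\int du\,\varphi(u)e^{iuD}$ with $\varphi$ Schwartz, and

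$$
\varphi(0)=\frac1{4\pi^2}\int_0^1\frac{\Phi(r)}{r(1-r)}\,dr .
$$

The operator $w\Phi(S)$ is trace class, since $wS$ is. Insert a factor $e^{-\varepsilon x^2}$. A Gaussian integral gives

$$
\mathrm{tr}\big(e^{-\varepsilon x^2}w\,e^{iuD}\big)=\tfrac12\Big[\sinh^2\tfrac u2+\tau^{-1}\big(\varepsilon e^u-i\sinh u\big)\Big]^{-1/2}.
$$

The modulus is at most $\frac12\sqrt{\tau/|\sinh u|}$, which is integrable, so we may let $\varepsilon\to0$:

$$
\mathrm{tr}\,w\Phi(S)=\int\frac{\varphi(u)\,du}{2\big[\sinh^2(u/2)-i\tau^{-1}\sinh u\big]^{1/2}} .
$$

Subtract $\varphi(0)/\cosh(u/2)$ from $\varphi(u)$. The resulting integral is bounded and converges as $\tau\to\infty$, by dominated convergence, since the denominator has modulus at least $2|\sinh(u/2)|$. With $v=\tanh(u/2)$, the subtracted term contributes

$$
\varphi(0)\int_{-1}^1\frac{dv}{\sqrt{v^2-2iv/\tau}}=4\varphi(0)\,\mathrm{Re}\,\mathrm{arsinh}\sqrt{i\tau/2}=2\varphi(0)\log(2\tau)+o(1).
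$$

This proves (19).
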